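\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:modify}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title[Open and bi-continuing codes]{A short proof of the existence of open and bi-continuing codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung proved that if an almost specified shift factors onto an irreducible shift of finite type of lower entropy, then it does so by an open bi-continuing code. We give a short, self-contained proof. An arbitrary code between the two shifts is modified near the occurrences of certain marker words, which are found by counting. No embedding theorem, extension lemma or reduction to the mixing case is needed. Jung's extension theorem and Boyle's factor theorem for irreducible shifts of finite type are recovered as well.
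\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A factor code from a shift space $X$ onto a shift space $Y$ cannot raise entropy, and it sends each periodic point to a point whose period divides the original one. We write $P(X)\searrow P(Y)$ if the period of every periodic point of $X$ is a multiple of the period of some periodic point of $Y$.

Boyle \cite{Boy} showed that for irreducible shifts of finite type with $h(X)>h(Y)$, this condition is enough to produce a factor code. Boyle and Tuncel \cite{BT} made the code right continuing, and Thomsen \cite{Tho} found a criterion for the existence of a factor code when the domain is a synchronized system. Jung \cite{Jung} then obtained codes which are open and continuing in both directions. His domains are the almost specified shifts, which include all irreducible sofic shifts. Our purpose is to give a simpler proof of his main theorem, whose terms are defined in \S\ref{sec:retract} and \S\ref{sec:markers}.

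\begin{thmA}[Jung]
Suppose that $X$ is almost specified, $Y$ is irreducible and of finite type, and $h(X)>h(Y)$. The following statements are equivalent.
\begin{enumerate}
\item Some factor code $X\to Y$ is bi-continuing with a bi-retract.
\item Some factor code $X\to Y$ is open with a uniform lifting length.
\item There is a factor code $X\to Y$.
\end{enumerate}
For $X$ of finite type, one may add to this list:
\begin{enumerate}
\item[(4)] $P(X)\searrow P(Y)$.
\end{enumerate}
\end{thmA}

The proof in \cite{Jung} is the only earlier one we know. It places two disjoint shifts of finite type inside $X$: a bi-closing extension of $Y$, obtained from Krieger's embedding theorem \cite{Kri}, and a shift of larger entropy, obtained from \cite[Theorem 26.17]{DGS}. It then applies Boyle's extension lemma and redefines the resulting code on five kinds of segments. Two reductions, based on Thomsen's cyclic cover and factor theorem, remove the mixing assumptions on $X$ and $Y$.

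We use none of these tools. Instead we prove the following statement directly.

\begin{thmB}
Suppose that $X$ is almost specified, $Y$ is irreducible and of finite type, and $h(X)>h(Y)$. For every code $\psi:X\to Y$ and every proper subshift $\widetilde X$ of $X$, possibly empty, there is a code $\phi:X\to Y$ which has a bi-retract and equals $\psi$ on $\widetilde X$.
\end{thmB}

The new code copies $\psi$ away from marker words. Each marker word names a vertex of the graph of $Y$ and a residue, and two neighboring markers select a path between their vertices by the \emph{sum} of their residues. Whatever one of them says, the other can be chosen to produce any path we like. This makes the code continuing in both directions at once. Periodicity causes no trouble, because $\psi$ already tells us which cyclic class to use at each coordinate. To handle (4), we construct a code $\psi$ from the periodic condition in Lemma \ref{lem:code}.

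Several ingredients have earlier sources. Lemma \ref{lem:open} is part of \cite[Lemma 2.1]{Jung}, and Lemma \ref{lem:sync} is due to Bertrand \cite{Ber} (see also \cite[Lemma 3.1]{Jung}). We include their short proofs. The two cases of Lemma \ref{lem:cut}, and the idea of letting a long word control the output over a connecting gap, have counterparts in the proof of \cite[Theorem 4.5]{Jung}. Reading instructions from data framed by markers is a standard way to make a code onto \cite{Boy,BMP}. Meyerovitch \cite{Mey} and Poirier and Salo \cite{PS} also separate the existence of a code from its surjectivity. The sum rule is modeled on Hedlund's permutive maps \cite{Hed}. The statement of Lemma \ref{lem:code} is essentially Boyle's. In its proof we replace Krieger's marker lemma by a selection of local maxima, a device used for cutting files into chunks \cite{BBG}.

\medskip
We now fix notation; for background see \cite{LM}. Shift spaces are two-sided, over finite alphabets, with shift map $\sigma$. The language of $X$ is $\B(X)$, its words of length $n$ form $\B_n(X)$, and $h(X)=\lim_n \frac1n\log|\B_n(X)|$. A \emph{code} is a continuous map commuting with $\sigma$, that is, a sliding block code. A \emph{factor code} is a surjective code. We write $\Z_q$ for $\Z/q\Z$.

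Throughout, $Y$ is an irreducible shift of finite type. After passing to a higher block presentation, $Y$ is the edge shift of a strongly connected graph $G$ with vertex set $V$ and without parallel edges. For $y\in Y$, let $y\at{i}$ be the vertex between the edges $y_{i-1}$ and $y_i$. Let $q$ be the period of $G$. By \cite[\S4.5]{LM} there are a \emph{class} function $\kappa:V\to\Z_q$, which increases by $1$ along every edge, and an integer $T\ge1$ with the following property.
\begin{equation}\label{eq:path}
\parbox{0.82\textwidth}{If $k\ge T$ and $\kappa(v')-\kappa(v)\equiv k \pmod q$, then $G$ has a path of length $k$ from $v$ to $v'$.}
\end{equation}

All our codes into $Y$ are built in one way. For each $x\in X$ we select a set of integers, called \emph{pins}, with uniformly bounded gaps. We put a vertex at each pin. For consecutive pins $i<j$, we fill $[i,j)$ with a path of length $j-i$ from the vertex at $i$ to the vertex at $j$. If these choices are made by shift-invariant rules which inspect only a bounded window of $x$, the result is a code.

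\section{Codes with a bi-retract}\label{sec:retract}

A code $\phi:X\to Y$ is \emph{right continuing} if, for each $x\in X$, every point of $Y$ left asymptotic to $\phi(x)$ has a preimage left asymptotic to $x$. It is \emph{bi-continuing} if this also holds with ``right asymptotic'' in place of ``left asymptotic''. We need uniform versions of this property and of openness.

\begin{defn}
Let $\phi:X\to Y$ be a code and $n\ge0$. We call $n$ a \emph{bi-retract} of $\phi$ if the following hold for all $x\in X$ and $y\in Y$.
\begin{enumerate}
\item[(R)] If $y=\phi(x)$ on $(-\infty,0]$, then $y$ has a preimage equal to $x$ on $(-\infty,-n]$.
\item[(L)] If $y=\phi(x)$ on $[0,\infty)$, then $y$ has a preimage equal to $x$ on $[n,\infty)$.
\end{enumerate}
We call $\phi$ \emph{open with uniform lifting length} $n$ if, for all $k\ge0$ and $x\in X$, every $y\in Y$ equal to $\phi(x)$ on $[-k-n,k+n]$ has a preimage equal to $x$ on $[-k,k]$.
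\end{defn}

By shifting, a code with a bi-retract is bi-continuing. Passing to or from a higher block presentation of $Y$ affects only the value of $n$, so our assumption on $Y$ loses no generality.

\begin{lem}\label{lem:open}
A code $\phi:X\to Y$ with bi-retract $n$ is onto, and it is open with uniform lifting length $n$.
\end{lem}

\begin{proof}
Let $x\in X$. By irreducibility, each word of $Y$ occurs in a point equal to $\phi(x)$ on $(-\infty,0]$. By (R) this point lies in the subshift $\phi(X)$. Hence $\phi(X)=Y$.

Now let $y=\phi(x)$ on $[-k-n,k+n]$, and put $y'=\phi(x)_{(-\infty,0]}\,y_{(0,\infty)}\in Y$. By (R), $y'$ has a preimage $x'$ equal to $x$ on $(-\infty,k]$. Since $y=y'$ on $[-k-n,\infty)$, (L) gives a preimage of $y$ equal to $x'$ on $[-k,\infty)$, and so equal to $x$ on $[-k,k]$.
\end{proof}

\section{Marker words in almost specified shifts}\label{sec:markers}

In this section we find many words which can be chained freely but cannot overlap in any other way. We then show how to attach such a chain to a given past.

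\begin{defn}
A shift space $X$ is \emph{almost specified} if there is $N\ge1$ such that any $u,v\in\B(X)$ can be joined to form a word $ugv\in\B(X)$ with $|g|\le N$.
\end{defn}

Fix such $X$ and $N$. A word $\alpha\in\B(X)$ is \emph{synchronizing} if $a\alpha,\alpha b\in\B(X)$ implies $a\alpha b\in\B(X)$ for all words $a,b$. Any word of $X$ containing a synchronizing word is again synchronizing.

\begin{lem}[\cite{Ber}]\label{lem:sync}
The shift $X$ has a synchronizing word.
\end{lem}

\begin{proof}
Choose $u,v\in\B(X)$ for which the nonempty finite set
\[
\Gamma(u,v)=\{g: |g|\le N,\ ugv\in\B(X)\}
\]
has the fewest elements, and take $g\in\Gamma(u,v)$. If $augv$ and $ugvb$ are in $\B(X)$, then $\Gamma(au,vb)\subset\Gamma(u,v)$, and minimality forces equality. So $augvb\in\B(X)$, and $ugv$ is synchronizing.
\end{proof}

\begin{lem}\label{lem:words}
Suppose $h(X)>h(Y)$. Let $\alpha$ be a synchronizing word and $C>0$. There are a nonempty word $s\in\B(X)$ beginning with $\alpha$ and an integer $\ell\ge|s|+C$ such that the set
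\[
W=\{w\in\B_{2\ell}(X): s \text{ occurs in } w \text{ exactly twice, as prefix and as suffix}\}
\]
has at least $C\,|\B_{2\ell}(Y)|$ elements.
\end{lem}

\begin{proof}
Let $\Lambda_n$ be the set of words $\alpha u$ of length $n$ with $\alpha u\alpha\in\B(X)$. Since $\alpha$ is synchronizing, all concatenations of such words lie in $\B(X)$. Each $v\in\B_m(X)$ extends to a word $\alpha gvg'\alpha\in\B(X)$ with $|g|,|g'|\le N$, and some pair of lengths $(|g|,|g'|)$ serves at least $|\B_m(X)|/(N+1)^2$ words $v$. Hence $\limsup_n\frac1n\log|\Lambda_n|\ge h(X)$.

Fix $0<h<h(X)$ and an integer $k\ge1$ with $kh>(k+1)h(Y)$. Take a large $n$ with $|\Lambda_n|\ge e^{hn}$, and put $\ell=(k+1)n$. Let $D$ be the set of concatenations of $2k$ words from $\Lambda_n$. For $(s,d)\in\Lambda_n\times D$ we have $sds\in\B_{2\ell}(X)$. Call the pair \emph{bad} if $s$ has a third occurrence in $sds$.

The word $d$ and the offset $j>0$ of a third occurrence determine $s$. Indeed, since $|d|\ge n$, this occurrence misses the last or the first copy of $s$. If it misses the last copy, then $s_i=(sd)_{i+j}$ for $0\le i<n$. Each letter of $s$ thus equals a specified letter of $d$ or a specified later letter of $s$, and $s$ can be read off from right to left. The other case is symmetric.

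So there are at most $2\ell|D|$ bad pairs, and some $s\in\Lambda_n$ belongs to at most $2\ell|D|/|\Lambda_n|$ of them. For this $s$ and for large $n$,
\[
|W|\ge\bigl(1-2\ell e^{-hn}\bigr)|D|\ge\tfrac12 e^{2khn},
\qquad\text{while}\qquad
|\B_{2\ell}(Y)|=e^{2(k+1)h(Y)n+o(n)}.
\]
Since also $\ell-|s|=kn$, both requirements hold when $n$ is large enough.
\end{proof}

Let $s,\ell,W$ be given by Lemma \ref{lem:words} with $C\ge N$, and put $L=2\ell-|s|$. In any point of $X$,
\begin{equation}\label{eq:next}
\parbox{0.82\textwidth}{if a word of $W$ starts at $i$, then the next occurrence of $s$ starts at $i+L$.}
\end{equation}
Call $m\in\Z$ a \emph{marker} of $x$ if $x_{[m-\ell,m+\ell)}\in W$; this is the \emph{word} of the marker. By \eqref{eq:next}, distinct markers are at least $L$ apart.

\begin{lem}\label{lem:cut}
For each $x\in X$ there is an integer $t\in[-3\ell,0]$ with the following property. Put $m_k=t+\ell+(k-1)L$ for $k\ge1$. For any $w_1,w_2,\ldots\in W$ there is $\bar x\in X$ such that
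\begin{enumerate}
\item[(a)] $\bar x=x$ on $(-\infty,t-N)$;
\item[(b)] $\bar x$ and $x$ have the same markers in $(-\infty,m_1)$, with the same words;
\item[(c)] the markers of $\bar x$ in $[m_1,\infty)$ are $m_1,m_2,\ldots$, with words $w_1,w_2,\ldots$.
\end{enumerate}
\end{lem}

\begin{proof}
We first define $t$ and a sequence $z$, indexed by $(-\infty,t+|s|)$, which ends in $s$ and has all its subwords in $\B(X)$.

\textsf{Case} 1. An occurrence of $s$ in $x$ starts at some $t\in[-3\ell,0]$. Let $z=x_{(-\infty,t+|s|)}$.

\textsf{Case} 2. There is no such occurrence. Each finite suffix of $x_{(-\infty,-N)}$ can be joined to $s$ by a word of length at most $N$. One such word $g$ works for infinitely many suffixes, hence for all. Let $z=x_{(-\infty,-N)}\,g\,s$ and $t=|g|-N$.

In both cases write $w_k=su_k$ and put $\bar x=z\,u_1u_2\cdots$. This point is in $X$ because $s$ is synchronizing, and (a) is clear. The word $w_k$ starts at $m_k-\ell$, and markers are at least $L$ apart, so (c) holds.

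For (b), let a word of $W$ start at $i<t$ in $x$ or in $\bar x$. We show that it lies where the two points agree. In Case 1 both points have $s$ at $t$. So $i+L\le t$ by \eqref{eq:next}, and the word lies in $(-\infty,t+|s|)$.

In Case 2 we claim that $x$ has $s$ at $i$. This is clear if the word is in $x$. If it is in $\bar x$, then \eqref{eq:next} gives $i+|s|\le t-L+|s|\le-N$, so its prefix $s$ lies in $(-\infty,-N)$, where $\bar x=x$. By the claim, $i<-3\ell$. Hence the whole word lies in $(-\infty,-\ell)\subset(-\infty,-N)$.
\end{proof}

\section{Modification Theorem}\label{sec:modify}

We now use the marker words to give an arbitrary code a bi-retract.

\begin{thm}\label{thm:modify}
Suppose that $X$ is almost specified, $Y$ is irreducible and of finite type, and $h(X)>h(Y)$. For every code $\psi:X\to Y$ and every proper subshift $\widetilde X$ of $X$, possibly empty, there is a code $\phi:X\to Y$ which has a bi-retract and equals $\psi$ on $\widetilde X$.
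\end{thm}

\begin{proof}
We define $\phi$ in Part I and find a bi-retract in Part II.

\medskip
\textsf{Part} I.\quad Join a synchronizing word to a word of $X$ not occurring in $\widetilde X$. This gives a synchronizing word $\alpha$ not occurring in $\widetilde X$. Choose $r\ge1$ such that $x_{[i-r,i+r)}$ determines $\psi(x)\at{i}$, and let $K=N+r$. Apply Lemma \ref{lem:words} with $C=\max\{K,\,T,\,|V|\,|\B_{2K}(Y)|\}$, and put
\[
R=\ell+K,\qquad Q=|\B_{2R}(Y)|.
\]
Then $T\le R\le L<2R$ and $|W|\ge|V|\,|\B_{2K}(Y)|\,|\B_{2\ell}(Y)|\ge|V|\,Q$.

Fix a surjection $W\to V\times\Z_Q$, and call the image of a word its \emph{label}. There are at most $Q$ paths in $G$ with given endpoints and a given length in $[1,2R]$. For each nonempty set of paths of this form, fix a surjection from $\Z_Q$ onto it, and call the image of $a$ \emph{path number} $a$.

Let $x\in X$. The pins of $x$ are its markers, together with all integers at distance at least $R$ from every marker. Each pin $i$ receives a pair $(v_i,a_i)\in V\times\Z_Q$, as follows.
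\begin{enumerate}
\item[i)] If $i$ is a marker whose word has label $(v,a)$, and $\kappa(v)=\kappa(\psi(x)\at{i})$, then $(v_i,a_i)=(v,a)$.
\item[ii)] At every other pin, $(v_i,a_i)=(\psi(x)\at{i},0)$.
\end{enumerate}
Thus $v_i$ always has the class of $\psi(x)\at{i}$. For consecutive pins $i<j$, define
\begin{equation}\label{eq:rule}
\phi(x)_{[i,j)}=\text{path number $a_i+a_j$ of length $j-i$ from $v_i$ to $v_j$}.
\end{equation}

We check that this makes sense. First, $j-i<2R$, since otherwise $i+R$ would be a pin. If $i$ or $j$ is a marker, then $j-i\ge R\ge T$, and a path exists by \eqref{eq:path}. If neither is a marker, then any integer between them would be a pin. So $j=i+1$, and the only path is the edge $\psi(x)_i$.

The rules are local and shift-invariant, so $\phi$ is a code into $Y$. A point of $\widetilde X$ has no markers, so $\phi=\psi$ on $\widetilde X$.

\medskip
\textsf{Part} II.\quad Let $x\in X$ and $y\in Y$, with $y=\phi(x)$ on $(-\infty,0]$. Take $t$, $m_k$ and $\bar x$ from Lemma \ref{lem:cut}, with the words $w_k$ still to be chosen. The markers of $\bar x$, and hence its pins, do not depend on this choice. Since $L<2R$, its pins in $[m_1,\infty)$ are exactly $m_1,m_2,\ldots$. Let $m_0$ be its last pin before $m_1$. Then
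\[
m_0\le m_1-R=t-N-r.
\]

Let $i\le m_0$. Then $i$ is at distance at least $R$ from $[m_1,\infty)$, so by (b) it is a pin of $\bar x$ if and only if it is a pin of $x$. By (a), $\psi(\bar x)\at{i}=\psi(x)\at{i}$. Together with (b), this shows that $\bar x$ and $x$ have the same pins and the same pairs in $(-\infty,m_0]$. So, whatever the $w_k$ are,
\[
\phi(\bar x)=\phi(x)=y\quad\text{on }(-\infty,m_0),
\]
and the pair at $m_0$ is $(y\at{m_0},b_0)$ for one fixed $b_0\in\Z_Q$. In particular $y\at{i}$ and $\psi(\bar x)\at{i}$ have the same class for $i=m_0$, and therefore for every $i$.

Now choose $b_1,b_2,\ldots\in\Z_Q$ in turn, so that $y_{[m_{k-1},m_k)}$ is path number $b_{k-1}+b_k$ among the paths with its length and endpoints. Choose $w_k$ with label $(y\at{m_k},b_k)$. Rule i) then applies at $m_k$ for every $k\ge1$, and \eqref{eq:rule} gives $\phi(\bar x)=y$. Since $t-N>-4\ell$, (a) shows that (R) holds with $n=4\ell$.

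For (L), reverse all sequences by $x^*_i=x_{-1-i}$, reverse all words and all edges of $G$, and replace $\kappa$ by $-\kappa$. The reversed domain is almost specified with the same $N$. The reverse of $s$ is synchronizing, and the reverse of $W$ is the set of marker words it defines. The windows $[i-r,i+r)$ and $[i-\ell,i+\ell)$ become the corresponding windows about $-i$, a pin $i$ becomes the pin $-i$, and $a_i+a_j$ is symmetric in $i$ and $j$. So $x^*\mapsto\phi(x)^*$ is the code which Part I builds from the reversed data. Property (R) for that code is property (L) for $\phi$.
\end{proof}

\section{Lower entropy factors and extensions}\label{sec:main}

To treat condition (4), we need some code from $X$ to $Y$ to start from. It need not be onto, and entropy plays no role.

\begin{lem}\label{lem:code}
If $X$ and $Y$ are irreducible shifts of finite type and $P(X)\searrow P(Y)$, then there is a code $X\to Y$.
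\end{lem}

\begin{proof}
We may take $X$ to be the edge shift of a strongly connected graph $H$. If $H$ has a closed path of length $p$, then so does $G$, and hence $q\mid p$. Fix a vertex of $H$. For an edge $e$, let $\theta(e)\in\Z_q$ be the length of a path from this vertex to the initial vertex of $e$. This is well defined, because any two such paths can be closed up by the same return path. We have $\theta(x_{i+1})=\theta(x_i)+1$ for $x\in X$.

Let $n=T^2$ and $u=u_0\cdots u_{n-1}\in\B_n(X)$. There is at most one periodic point $z\in X$ with $z_{[0,n)}=u$ and least period $p\le T$, since two such points have a common period at most $n$. Choose a vertex $v(u)\in V$ of class $\theta(u_0)$. If $z$ exists, choose $v(u)$ on a closed path of length $p$. This is possible because a closed path in $G$ meets every class.

Fix a total order on $\B_n(X)$. For $x\in X$, call $i$ a pin if
\[
x_{[i,i+n)}\ge x_{[j,j+n)}\quad\text{whenever } |j-i|\le T,
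\]
and put the vertex $v(x_{[i,i+n)})$ there. From an integer which is not a pin, a step of size at most $T$ leads to a strictly larger word. So every integer is within $T\,|\B_n(X)|$ of a pin.

It remains to join the vertices at consecutive pins $i<j$ by a path of length $j-i$. If $j-i>T$, use \eqref{eq:path}. If $j-i\le T$, then $x_{[i,i+n)}$ and $x_{[j,j+n)}$ are the same word $u$, since each is at least as large as the other. Then $x_{[i,j)}$ is a closed path, and repeating it gives a point $z\in X$ with $z_{[0,n)}=u$ whose least period divides $j-i$. So $v(u)$ lies on a closed path of length $j-i$, as required. Taking the first suitable path in a fixed order defines a code.
\end{proof}

\begin{thm}[Jung]\label{thm:main}
Suppose that $X$ is almost specified, $Y$ is irreducible and of finite type, and $h(X)>h(Y)$. The following statements are equivalent.
\begin{enumerate}
\item Some factor code $X\to Y$ is bi-continuing with a bi-retract.
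\item Some factor code $X\to Y$ is open with a uniform lifting length.
\item There is a factor code $X\to Y$.
\end{enumerate}
For $X$ of finite type, one may add to this list:
\begin{enumerate}
\item[(4)] $P(X)\searrow P(Y)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:open} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3)$\Rightarrow$(4) are immediate. By Theorem \ref{thm:modify} and Lemma \ref{lem:open}, (1) holds as soon as there is any code $X\to Y$. Such a code exists under (3). Since $X$ is irreducible, Lemma \ref{lem:code} provides one under (4) when $X$ is of finite type.
\end{proof}

This completes the proof of the main theorem. The implication (4)$\Rightarrow$(3) is Boyle's theorem, which we have reproved rather than used.

We close by deducing Jung's extension theorem \cite[Theorem 5.5]{Jung}. Its statement refers to the \emph{cyclic cover} which Thomsen \cite{Tho} attaches to an irreducible shift $X$ with a synchronizing word. This consists of closed sets $D_0,\ldots,D_{p-1}$ which cover $X$, are permuted cyclically by $\sigma$, and on each of which $\sigma^p$ is mixing. A code $\tilde\phi:\widetilde X\to Y$ on a subshift of $X$ satisfies the \emph{cyclic condition} if $\kappa(\tilde\phi(z)\at{0})$ is the same for all $z\in\widetilde X\cap D_0$.

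\begin{thm}[Jung]\label{thm:extension}
Suppose that $X$ is almost specified and factors onto an irreducible shift of finite type $Y$ with $h(X)>h(Y)$. For a code $\tilde\phi$ from a proper subshift $\widetilde X$ of $X$ to $Y$, the following statements are equivalent.
\begin{enumerate}
\item The cyclic condition holds.
\item $\tilde\phi$ extends to a code $X\to Y$.
\item $\tilde\phi$ extends to a factor code $X\to Y$ which is bi-continuing with a bi-retract and open with a uniform lifting length.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{thm:modify} and Lemma \ref{lem:open} give (2)$\Leftrightarrow$(3). For any code $\psi:X\to Y$, the continuous function $x\mapsto\kappa(\psi(x)\at{0})$ is invariant under $\sigma^{pq}$, which is mixing on $D_0$. So this function is constant on $D_0$, which gives (2)$\Rightarrow$(1).

Assume (1) and take a code $\psi:X\to Y$. After composing $\psi$ with a power of $\sigma$, the vertices $\psi(z)\at{i}$ and $\tilde\phi(z)\at{i}$ have the same class for $i=0$ and $z\in\widetilde X\cap D_0$. The same then holds for all $i$ and all $z\in\widetilde X$. Choose $r$ so that, for both codes, the input on $[i-r,i+r)$ determines the output vertex at $i$.

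For $x\in X$, call $i$ an \emph{inner} pin if $x$ equals some $z\in\widetilde X$ on $[i-r-T,i+r+T)$, and put $\tilde\phi(z)\at{i}$ there. Call $i$ an \emph{outer} pin if it is at distance at least $T$ from every inner pin, and put $\psi(x)\at{i}$ there. Gaps between pins are less than $2T$. The vertex at any pin $i$ has the class of $\psi(x)\at{i}$, so consecutive pins at distance at least $T$ can be joined by \eqref{eq:path}. Closer pins are either both outer, and joined by a segment of $\psi(x)$, or both inner, and joined by a segment of $\tilde\phi(z)$ for the point $z$ belonging to either one. Taking the first suitable path in each gap defines a code. For $x\in\widetilde X$ every integer is an inner pin, so this code extends $\tilde\phi$.
\end{proof}

\end{document}
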